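\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\newcommand{\oPic}{\overline{\Pic}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
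\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Large finite groups of birational and bimeromorphic selfmaps, and semi-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler space, or a projective variety in characteristic zero, of dimension $n$ and Albanese dimension $\alpha$. We prove that a finite group of bimeromorphic selfmaps of $X$ of exponent $e$ has order $O(e^{n+\alpha})$, and order $O(e^{n+\alpha-1})$ unless $X$ is bimeromorphic to a compactified semi-torus. Hence, if $(\ZZ/N\ZZ)^r$ acts faithfully for arbitrarily large $N$, then $r\leqslant n+\alpha$, and the bound is attained exactly by semi-tori. This sharpens Golota's bound $r\leqslant 2n$ and removes his assumption on quasi-minimal models. We also extend the bound $r\leqslant 2n$, with its equality case, to all compact complex spaces of algebraic dimension at least $n-2$.
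\end{abstract}

\maketitle

\section{Introduction}

This paper is about how large a finite group of birational or bimeromorphic selfmaps can be, and about the spaces on which the largest groups act. For a compact complex space $X$, let $r(X)$ be the supremum of the integers $r$ such that $\Bim(X)$ contains $(\ZZ/N\ZZ)^r$ for arbitrarily large $N$. For an algebraic variety we define $r(X)$ in the same way using $\Bir(X)$. I.~Mundet i Riera \cite{Mun21} bounded the analogous invariant for biholomorphic actions on compact K\"ahler manifolds, and asked what happens for birational actions. The answer was given by A.~Golota \cite[Theorems 1.5 and 1.6]{Gol22}.

\begin{theorem}\label{golota}
Let $X$ be either a projective variety over an algebraically closed field of characteristic zero, or a compact K\"ahler space such that the base of its maximal rationally connected (MRC) fibration has a quasi-minimal model. Then $r(X)\leqslant 2\dim X$. If equality holds, then $X$ is birational to an abelian variety, respectively bimeromorphic to a compact complex torus.
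\end{theorem}

For rationally connected varieties one has $r(X)\leqslant\dim X$, by the work of Yu.~Prokhorov and C.~Shramov \cite{PS16} and C.~Birkar \cite{Bir21}. For prime $N$ the extremal case was described by J.~Xu \cite[Theorem 4.5]{Xu18}.

\begin{theorem}\label{xu}
Let $X$ be a rationally connected variety of dimension $n$ over an algebraically closed field of characteristic zero. If $\Bir(X)$ contains $(\ZZ/p\ZZ)^n$ for a prime $p$ that is sufficiently large in terms of $n$, then $X$ is rational.
\end{theorem}

Related results on Fano type varieties and Fano fibrations are due to J.~Moraga \cite{Mor20,Mor24}. J.~Koll\'ar and Z.~Zhuang \cite{KZ} bound the rank of an abelian $p$-group explicitly when $\chi(X,\cO_X)\neq0$. K.~Loginov \cite{Log26} bounds the order of a finite group acting on a rationally connected threefold by an explicit multiple of the cube of its exponent.

Our main result has Theorem \ref{golota} and the rationally connected case as its two ends. It applies to all finite groups and needs no assumption on minimal models. Write $e(G)$ for the exponent of a finite group $G$, and $\alpha(X)$ for the dimension of the Albanese image of a smooth model of $X$. For line bundles $L_1,\dots,L_d$ on a compact complex manifold $B$ put
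$$P(L_1,\dots,L_d)=\PP(\cO_B\oplus L_1)\times_B\dots\times_B\PP(\cO_B\oplus L_d).$$
If $B$ is a compact complex torus and all $L_i$ lie in $\Pic^0(B)$, we call this manifold a \emph{compactified semi-torus}. It is a compactification of an extension of $B$ by $(\CC^*)^d$. The cases $d=0$ and $\dim B=0$ are allowed.

\begin{theorem}\label{main}
Let $X$ be a compact complex space bimeromorphic to a compact K\"ahler manifold. Put $n=\dim X$ and $\alpha=\alpha(X)$. There is a constant $C=C(X)$ with the following properties.
\begin{enumerate}
\item Every finite subgroup $G\subset\Bim(X)$ satisfies $|G|\leqslant C\,e(G)^{n+\alpha}$.
\item If $X$ is not bimeromorphic to a compactified semi-torus, then every such $G$ satisfies $|G|\leqslant C\,e(G)^{n+\alpha-1}$.
\end{enumerate}
The same holds for $\Bir(X)$ when $X$ is a projective variety over an algebraically closed field of characteristic zero. In that case the exceptions in (2) are the varieties birational to $\PP^{n-\alpha}\times A$ with $A$ an abelian variety.
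\end{theorem}

Neither exponent can be lowered, see Examples \ref{semi} and \ref{sharp}.

\begin{corollary}\label{cor}
For $X$ as in Theorem \ref{main} we have $r(X)\leqslant n+\alpha$. Equality holds if and only if $X$ is bimeromorphic to a compactified semi-torus, respectively birational to $\PP^{n-\alpha}\times A$. In particular, Theorem \ref{golota} holds for every compact K\"ahler space. Moreover, such a space has $r(X)=2n-1$ if and only if it is bimeromorphic to $\PP(\cO_A\oplus L)$, where $A$ is a compact complex torus and $L\in\Pic^0(A)$.
\end{corollary}

The bound $n+\alpha$ fails for Hopf surfaces. The bound $2n$ and its equality case, however, survive well beyond the K\"ahler setting.

\begin{theorem}\label{nonkahler}
Let $X$ be a compact complex space of dimension $n$. Assume that $X$ has algebraic dimension at least $n-2$, or that a very general fiber of its algebraic reduction is bimeromorphic to a K\"ahler manifold. Then $r(X)\leqslant 2n$, with equality if and only if $X$ is bimeromorphic to a compact complex torus.
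\end{theorem}

We do not prove this for all compact complex spaces. Remark \ref{open} describes the case that remains.

As in \cite{PS14,Xu18,Gol22}, we split a finite group along the MRC fibration. On the base, the idea of applying Minkowski's theorem to the action on divisor classes or on $H^2$ is taken from \cite{PS14,Gol23}, and the use of the cycle space from \cite{Fuj78,Lie78}. We replace quasi-minimal models by a finiteness statement on an arbitrary K\"ahler model (Proposition \ref{finite}), which rests on results of S.~Boucksom \cite{Bou04} and W.~Ou \cite{Ou25}. The K\"ahler minimal model program of C.~Hacon and L.~Xie \cite{HX26} offers another approach to the hypothesis of Theorem \ref{golota}; we do not use it. On the fibers we follow Xu's idea of obtaining tori from the boundedness of Fano varieties. Since the base may have no nonconstant meromorphic functions, these tori have to be built in families. The resulting bundles need not be trivial, and their line bundles restrict the action on the base.

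Section 2 contains preliminary material. Subsections 3.1 and 3.2 treat non-uniruled spaces, and Subsection 3.3 treats fiberwise actions. Theorem \ref{main} and Corollary \ref{cor} are proved in Subsection 3.4, and Theorem \ref{nonkahler} in Subsection 3.5.

\section{Preliminaries}

\subsection{Conventions and terminology}
Compact complex spaces are irreducible and reduced. Such a space is in \emph{class $\cC$} if it is bimeromorphic to a compact K\"ahler manifold. This class contains compact K\"ahler spaces and is closed under taking subspaces and meromorphic images \cite{Var89}.

A \emph{fibration} is a dominant meromorphic map with irreducible general fiber. We freely pass to smooth models on which it is holomorphic; in class $\cC$ these are taken K\"ahler. For a fibration $X\dashrightarrow B$, the group of selfmaps over $B$ is denoted by $\Bim(X/B)$. A \emph{general} (respectively \emph{very general}) point is one outside a proper closed analytic subset (respectively a countable union of such subsets). We call a subset \emph{thick} if it is not contained in a countable union of proper closed analytic subsets. If a thick set is divided into countably many parts, one part is thick.

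A finite group $G\subset\Bim(X)$, with $X$ a compact K\"ahler manifold, acts biholomorphically on a K\"ahler modification of $X$. Indeed, one takes an equivariant resolution \cite{BM97} of the closure of the image of $x\mapsto(gx)_{g\in G}$ in $X^{|G|}$.

\subsection{Finite groups}
We use the following standard facts. The first is Minkowski's theorem, and the last follows from the Smith normal form (cf.\ \cite[Section 2.2]{Gol22}).

\begin{lemma}\label{groups}
\begin{enumerate}
\item If $\Lambda$ is a finitely generated abelian group or a finite-dimensional $\QQ$-vector space, the finite subgroups of $\Aut(\Lambda)$ have bounded order.
\item Let $H$ be a commutative Lie group with $c$ components, whose identity component is $(\CC^*)^k$ or $(S^1)^k$. Then $|G|\leqslant c\,e(G)^k$ for every finite subgroup $G\subset H$.
\item A subgroup of index $I$ in $(\ZZ/N\ZZ)^r$ contains $(\ZZ/N'\ZZ)^r$, where $N'=N/\gcd(N,I)$.
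\item For a subgroup $G'\subset G=(\ZZ/N\ZZ)^r$ there are divisors $m_1\mid\dots\mid m_r$ of $N$ such that $G'\simeq\bigoplus_j\ZZ/m_j\ZZ$ and $G/G'\simeq\bigoplus_j\ZZ/(N/m_j)\ZZ$.
\end{enumerate}
\end{lemma}

\subsection{The MRC fibration}
A space $X$ in class $\cC$ has an MRC fibration $f\colon X\dashrightarrow B$. It is $\Bim(X)$-equivariant, its general fiber on a K\"ahler model is projective and rationally connected, and $B$ is not uniruled; see \cite{Cam04,GHS03} and \cite[Section 2.3]{Gol22}. Maps to tori contract rational curves, so $\alpha(X)=\alpha(B)$.

\begin{theorem}[\cite{Ou25}]\label{ou}
A compact K\"ahler manifold is non-uniruled if and only if its canonical class is pseudoeffective.
\end{theorem}

The next lemma and its proof are known, see B.~Claudon and A.~H\"oring \cite{CH24}.

\begin{lemma}\label{proj}
Let $f\colon X\to B$ be a fibration of compact K\"ahler manifolds with rationally connected general fiber of dimension $d>0$. Then some line bundle on $X$ is ample on the general fiber.
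\end{lemma}

\begin{proof}
The general fiber has no nonzero holomorphic forms of positive degree, so all holomorphic $2$-forms on $X$ come from $B$. Hence a rational class $\xi$ close to a K\"ahler class can be written as $\xi=w+f^*\eta$ with $w$ K\"ahler. Put $v=f_*(\xi^d)=f_*(w^d)\in\QQ_{>0}$. Then $f_*(\xi^{d+1})=f_*(w^{d+1})+(d+1)v\eta$. Therefore the class
$$\xi-\frac{f^*f_*(\xi^{d+1})}{(d+1)v}=w-\frac{f^*f_*(w^{d+1})}{(d+1)v}$$
is rational, of type $(1,1)$, and K\"ahler on the smooth fibers. A multiple of it is the class of the required bundle.
\end{proof}

\subsection{Toric fibrations and semi-tori}
For a compact complex manifold $M$, let $\oPic(M)$ be the quotient of $\Pic(M)$ by the bundles $\cO_M(D)$, where $D$ runs over all divisors. These are the bundles with a nonzero meromorphic section. The Picard group of a smooth modification of $M$ is generated by $\Pic(M)$ and the exceptional divisors. Hence $\oPic$ is a bimeromorphic invariant, and it is contravariant for dominant meromorphic maps. Up to a bimeromorphic map over $B$, the manifold $P(L_1,\dots,L_d)$ depends only on the classes of the $L_i$ in $\oPic(B)$. So the next definition does not depend on the choice of a smooth model of the base.

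\begin{definition}
A fibration $X\dashrightarrow B$ is \emph{toric} if $X$ is bimeromorphic over $B$ to $P(L_1,\dots,L_d)$ for some $d\geqslant0$ and some line bundles $L_i$.
\end{definition}

\begin{lemma}\label{pic}
Let $\pi\colon P=P(L_1,\dots,L_d)\to B$ be the projection. Then $\pi^*\colon\oPic(B)\to\oPic(P)$ is surjective, and its kernel is generated by the $L_i$. Consequently, a composition of toric fibrations is toric.
\end{lemma}

\begin{proof}
Every line bundle on $P$ has the form $\pi^*L'\otimes\cO(D)$, where $D$ is an integral combination of the $d$ divisors at infinity. This gives surjectivity. Each $\pi^*L_i$ has a tautological meromorphic section. Conversely, a nonzero meromorphic section of $\pi^*L$ is a ratio of nonzero holomorphic sections of $\pi^*(L\otimes L')\otimes\cO(D)$ and $\pi^*L'\otimes\cO(D)$, for some $L'$ and $D$ as above. The sheaf $\pi_*\cO(D)$ is a direct sum of monomials in the $L_i^{\pm1}$. So the classes of $L\otimes L'$ and $L'$, and hence that of $L$, lie in the subgroup generated by the $L_i$.

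By surjectivity, a toric fibration over $P$ can be defined by bundles $\pi^*M_1,\dots,\pi^*M_m$. Its total space is then bimeromorphic to $P(L_1,\dots,L_d,M_1,\dots,M_m)$.
\end{proof}

\begin{example}\label{semi}
Let $A=\CC^g/\Lambda$ be a compact torus and let $L_1,\dots,L_d\in\Pic^0(A)$. These bundles are given by unitary characters of $\Lambda$. Thus $P=P(L_1,\dots,L_d)$ equals $(\CC^g\times(\PP^1)^d)/\Lambda$. The group $(\CC^g\times(S^1)^d)/\Lambda\simeq(S^1)^{2g+d}$ acts faithfully on $P$. Hence $r(P)\geqslant 2g+d=\dim P+\alpha(P)$.

If $A$ is algebraic, then $\oPic(A)=0$ and $P$ is birational to $\PP^d\times A$. If $A$ has no divisors and some $L_i$ is nontrivial, Lemma \ref{pic} shows that $P$ is not bimeromorphic to such a product.
\end{example}

\subsection{Fano varieties}

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}, \cite[Theorem 1.8]{PS16}}]\label{bab}
Fix a positive integer $m$.
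\begin{enumerate}
\item Complex Fano varieties $Y$ of dimension $m$ with canonical singularities form a bounded family. In particular, there are integers $l$ and $\delta$ depending only on $m$ such that $-lK_Y$ is very ample, $h^0(Y,-lK_Y)\leqslant\delta$, and in this embedding $Y$ is cut out by forms of degree $\delta$.
\item If $F$ is a rationally connected complex variety of dimension $m$, every finite subgroup of $\Bir(F)$ has an abelian subgroup of index bounded in terms of $m$.
\end{enumerate}
\end{theorem}

We need a Fano fibration defined by linear systems, so that it can be constructed equivariantly and in analytic families.

\begin{lemma}\label{fano}
Let $F$ be a smooth projective uniruled variety and $H$ an ample divisor. There are rational numbers $0<\tau<\sigma$ and a sufficiently divisible integer $k>0$ with the following properties. The system $|k(K_F+\sigma H)|$ maps $F$ birationally onto a normal variety $F^+$. The system $|k(K_F+\tau H)|$ maps $F$ onto a variety $W$. The induced map $F^+\to W$ is a morphism, and its general fiber is a Fano variety of positive dimension with canonical singularities.
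\end{lemma}

\begin{proof}
Run the $K_F$-MMP with scaling of $H$. It ends with a Mori fiber space \cite[Corollary 1.3.3]{BCHM}. Let $\tau>0$ be the last scaling threshold, and let $F_1$ be the first model on which this threshold occurs. Write $K$ and $H$ for the transforms of our divisors on $F_1$. For some rational $\tau'>\tau$ and all rational $t\in[\tau,\tau']$, the divisor $K+tH$ is nef, and its sufficiently divisible multiples have the same sections on $F_1$ as on $F$. It is semiample by \cite[Corollary 3.9.2]{BCHM}, and it is big exactly when $t>\tau$.

Put $\sigma=(\tau+\tau')/2$. Let $F_1\to F^+$ and $F_1\to W$ be the contractions defined by $K+\sigma H$ and $K+\tau H$. The first is birational, and $\dim W<\dim F$. A curve contracted by the first is contracted by the second, so we get a morphism $F^+\to W$. The identity
$$-(\sigma-\tau)K=\tau(K+\sigma H)-\sigma(K+\tau H)$$
shows that $F_1\to F^+$ is crepant and that $-K_{F^+}$ is ample over $W$. Since $F_1$ is terminal, $F^+$ is canonical, and so is the general fiber of $F^+\to W$.
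\end{proof}

\section{Main results}

\subsection{An action on cohomology}
Let $M$ be a compact K\"ahler manifold. We recall some facts from \cite[Sections 2 and 3]{Bou04}. The modified nef classes form a closed convex subcone of the pseudoeffective cone. It contains the direct images of nef classes under modifications.

A pseudoeffective class $\kappa$ has a minimal multiplicity $\nu(\kappa,D)$ along each prime divisor $D$. If $\kappa$ is big, this is the infimum of the generic Lelong numbers along $D$ of the closed positive currents in $\kappa$, and it suffices to use currents with analytic singularities. The function $\nu(\cdot,D)$ is homogeneous, convex and lower semicontinuous. Hence $\nu(\kappa,D)=\lim_{\varepsilon\to0+}\nu(\kappa+\varepsilon\beta,D)$ for any big class $\beta$.

The negative part $N(\kappa)=\sum\nu(\kappa,D)D$ has finitely many components. If $E$ is an effective $\RR$-divisor supported on them, then $[E]$ is the only closed positive current in its class, and this class is modified nef only if $E=0$. Let $\cN(\kappa)\subset H^2(M,\QQ)$ be the span of the components of $N(\kappa)$.

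\begin{lemma}\label{cone}
The only modified nef class in $\cN(\kappa)\otimes\RR$ is zero.
\end{lemma}

\begin{proof}
Write such a class as $E_+-E_-$, where $E_\pm$ are effective, supported on $N(\kappa)$, and have no common component. It contains a closed positive current $T$, and then $T+[E_-]=[E_+]$. Hence $E_-=0$. So $E_+$ is modified nef, and $E_+=0$.
\end{proof}

For a bimeromorphic selfmap $\Phi$ of $M$, choose K\"ahler modifications $p,q\colon W\to M$ with $q=\Phi\circ p$, and put $\Phi^*=p_*q^*$ on $H^2(M,\QQ)$.

\begin{lemma}\label{action}
Let $S$ and $B$ be compact K\"ahler manifolds with $K_B$ pseudoeffective, and put $M=S\times B$. Regard $\cN=\cN(K_B)$ as a subspace of $H^2(M,\QQ)$. Then $\Phi\mapsto\Phi^*$ defines a right action of $\Bim(M/S)$ on $H^2(M,\QQ)/\cN$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the class of $K_{M/S}$, that is, the pullback of $K_B$. We first check that $N(\kappa)=S\times N(K_B)$. Fix K\"ahler classes $\omega_S$ and $\omega$ on the factors. Pulling back currents from $B$ shows that
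$$N(\kappa+\varepsilon\omega+\varepsilon\omega_S)\leqslant S\times N(K_B+\varepsilon\omega).$$
Restricting currents with analytic singularities to a general slice $\{s\}\times B$ gives the opposite inequality. Now let $\varepsilon\to0$.

Let $p\colon W\to M$ be a K\"ahler modification. Then $K_{W/S}=p^*\kappa+E$, where $E$ is effective and its support is the whole exceptional divisor. For a big class $\beta$ on $M$, the closed positive currents in $p^*\beta+E$ are exactly the currents $p^*T+[E]$ with $T\in\beta$ closed and positive. Indeed, if $T'$ is such a current, then $T'-p^*p_*T'$ is a combination of exceptional divisors by the support theorem, and their classes are linearly independent.

Taking $\beta=\kappa+\varepsilon(\omega+\omega_S)$ and passing to the limit, we see that the components of $N(K_{W/S})$ are the $p$-exceptional divisors and the strict transforms of the components of $N(\kappa)$. So $p^*$ and $p_*$ induce mutually inverse isomorphisms
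$$H^2(M,\QQ)/\cN\simeq H^2(W,\QQ)/\cN(K_{W/S}).$$
The right side depends only on $W\to S$. Hence for $\Phi\in\Bim(M/S)$ the same holds for $q$, and $\Phi^*=(p^*)^{-1}q^*$ on the quotient. Compatibility with composition follows by taking a common resolution.
\end{proof}

\subsection{Non-uniruled spaces}
In this subsection $B$ is a non-uniruled compact K\"ahler manifold of dimension $b$, and $\alb\colon B\to A$ is its Albanese map. By Theorem \ref{ou} and Lemma \ref{action}, with $S$ a point, the group $\Bim(B)$ acts on $H^2(B,\QQ)/\cN$. It also acts biholomorphically on $A$.

\begin{proposition}\label{finite}
The subgroup $\Gamma\subset\Bim(B)$ acting trivially both on $A$ and on $H^2(B,\QQ)/\cN$ is finite.
\end{proposition}

\begin{proof}
We may assume $b>0$. Fix a K\"ahler class $\omega$ on $B$. For $g\in\Gamma$, the class $g^*\omega$ is modified nef and lies in $\omega+\cN\otimes\RR$. The classes with these two properties form a closed convex set. By Lemma \ref{cone} it contains no half-line, so it is compact. Put $\delta_j(g)=(q^*\omega)^j(p^*\omega)^{b-j}$, where $p,q$ resolve $g$. Then $\delta_1$ is bounded on $\Gamma$. The Khovanskii--Teissier inequalities give $\delta_j\leqslant\delta_0(\delta_1/\delta_0)^j$. Hence the graphs of the elements of $\Gamma$ have bounded volume in $B\times B$. They therefore lie in finitely many irreducible components of the cycle space of $B\times B$, and these components are compact and in class $\cC$ \cite{Lie78,Fuj82,Var89}.

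Suppose that $\Gamma$ is infinite. Then the Zariski closure of this set of graphs has an irreducible component $S_0$ of positive dimension, in which graphs of elements of $\Gamma$ are Zariski dense. A general cycle of $S_0$ is therefore reduced and irreducible, lies in $B\times_AB$, and has degree one over both factors. Let $S\to S_0$ be a K\"ahler resolution. The universal cycle defines $\Phi\in\Bim(S\times B/S)$, say $\Phi(s,x)=(s,g_s(x))$, and $\Phi$ commutes with the projection to $S\times A$.

With real coefficients we have
$$H^2(S\times B)/\cN=H^2(S)\oplus\bigl(H^1(S)\otimes H^1(B)\bigr)\oplus H^2(B)/\cN.$$
The first two summands are pulled back from $S\times A$, so $\Phi^*$ is the identity on them. By transversality, the formation of $\Phi^*\omega$ commutes with restriction to a general slice $\{s\}\times B$ or $S\times\{x\}$. Restricting to a general $\{s\}\times B$ with $g_s\in\Gamma$, we find that modulo $\cN$
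$$\Phi^*\omega=\omega+\eta+\theta,\qquad \eta\in H^2(S),\quad\theta\in H^1(S)\otimes H^1(B).$$
By Lemma \ref{action}, it follows that $(\Phi^{-1})^*\omega=\omega-\eta-\theta$ modulo $\cN$.

Now restrict both equalities to a general $S\times\{x\}$. We get $\eta=u^*\omega$ and $-\eta=v^*\omega$, where $u,v\colon S\dashrightarrow B$ are given by $u(s)=g_s(x)$ and $v(s)=g_s^{-1}(x)$. The pullbacks of a K\"ahler form by $u$ and $v$ are thus closed positive currents whose sum has class zero. As $S$ is compact K\"ahler, both vanish, and $u$ is constant. This holds for general $x$, so $g_s$ does not depend on $s$. This contradicts $\dim S_0>0$.
\end{proof}

\begin{theorem}\label{base}
Put $\alpha=\alpha(B)$. There is a constant $C$ such that $|G|\leqslant C\,e(G)^{2\alpha}$ for all finite $G\subset\Bim(B)$. If $B$ is not bimeromorphic to a torus, the exponent $2\alpha$ can be replaced by $2\min(\alpha,b-1)$.
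\end{theorem}

\begin{proof}
By Lemma \ref{groups}(1) we may assume that $G$ acts trivially on $H^1(B,\ZZ)$ and on $H^2(B,\QQ)/\cN$. Then $G$ acts on $A$ by translations, with kernel contained in the finite group $\Gamma$. These translations lie in the closed complex subgroup
$$H=\{t\in A\mid t+\alb(B)=\alb(B)\},$$
and $\dim H\leqslant\alpha$. Lemma \ref{groups}(2) gives $|G|\leqslant C\,e(G)^{2\dim H}$. This proves the first assertion, and also the second if $\dim H<b$.

Suppose that $\dim H=b$. Then $\alb(B)$ is a translate of a subtorus, so $\alb$ is surjective and generically finite. Let $B\to B_1\to A$ be its Stein factorization. Since $B_1$ is normal and finite over $A$, the group $G$ acts on $B_1$ biholomorphically. So $G$ preserves the branch locus $R\subsetneq A$ of $B_1\to A$. If $R$ is empty, then $B_1$ is a torus bimeromorphic to $B$. Otherwise we replace $H$ by the group of translations preserving $R$, which has dimension less than $b$.
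\end{proof}

\subsection{Rationally connected fibrations}

\begin{lemma}\label{step}
Let $f\colon X\dashrightarrow B$ be a fibration in class $\cC$ with rationally connected general fiber of dimension $d>0$. Let $G\subset\Bim(X/B)$ be a finite abelian group. Then $f$ is a composition of $G$-equivariant fibrations $X\dashrightarrow Z\dashrightarrow B$, with $m=\dim X-\dim Z>0$, such that the kernel $G_1$ of the action on $Z$ satisfies $|G_1|\leqslant c\,e(G)^m$. If $X\dashrightarrow Z$ is not toric, then $|G_1|\leqslant c\,e(G)^{m-1}$. Here $c$ depends only on $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Fano fibration.} We may assume that $f$ is a holomorphic map of K\"ahler manifolds and that $G$ acts biholomorphically. Take the tensor product of the $G$-translates of a line bundle from Lemma \ref{proj}. This is a $G$-linearized bundle $H$, ample on the general fiber. There are only countably many triples $(\tau,\sigma,k)$. So one triple satisfies Lemma \ref{fano} for all fibers over a thick subset of $B$.

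Put $M_1=k(K_X+\sigma H)$ and $M_2=k(K_X+\tau H)$. Let $X^+$ be the normalization of the image of
$$X\dashrightarrow\PP(f_*M_1)\times_B\PP(f_*M_2),$$
and let $Z$ be the image of $X$ in the second factor. The group $G$ acts biholomorphically on $X^+$ and $Z$, and the projection $h\colon X^+\to Z$ is equivariant. By generic flatness and Grauert's base change theorem, the construction commutes with passing to the fiber over a general point of $B$. So over a thick subset of $B$ it gives the morphisms $F^+\to W$ of Lemma \ref{fano}. It follows that $X\dashrightarrow X^+$ is bimeromorphic. It also follows that, for $z$ in a thick subset $\Sigma\subset Z$, the fiber $Y_z=h^{-1}(z)$ is a Fano variety of dimension $m>0$ with canonical singularities.

\emph{Step 2: a diagonal group.} Take $l$ and $\delta$ from Theorem \ref{bab}(1). Let $\cV$ be the direct image on $Z$ of the reflexive sheaf $\cO_{X^+}(-lK_{X^+})$. After removing a proper analytic subset from $\Sigma$, the fiber of $\cV$ at $z\in\Sigma$ is $V_z=H^0(Y_z,-lK_{Y_z})$. So $X$ maps bimeromorphically onto a subspace $X'\subset\PP(\cV)$, and we may assume that its fiber over each $z\in\Sigma$ is $Y_z\subset\PP(V_z)$.

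The abelian group $G_1$ acts $\cO_Z$-linearly on the torsion-free sheaf $\cV$. Let $\cV=\cV_1\oplus\dots\oplus\cV_s$ be the decomposition into nonzero eigensheaves, so that $s\leqslant\delta$. Rescaling the summands gives an action of $T_0=(\CC^*)^s/\CC^*$ on $\PP(\cV)$ over $Z$, and $G_1$ embeds in $T_0$.

For $z\in\Sigma$ let $D_z\subset T_0$ be the stabilizer of $Y_z$; it contains $G_1$. It is the stabilizer of the space of equations of degree $\delta$ of $Y_z$, hence of a line in an exterior power of $\mathrm{Sym}^\delta V_z$. So $D_z$ is the common kernel of the differences of the weights occurring in a generator of this line. These weights have coordinates bounded in terms of $\delta$. Thus $D_z$ belongs to a finite list of subgroups depending only on $m$ and $s$. Shrinking $\Sigma$ to a thick subset, we may assume that $D_z=D$ is constant. Lemma \ref{groups}(2) gives
$$|G_1|\leqslant c\,e(G)^{\dim D}.$$
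Let $T$ be the identity component of $D$. The variety $Y_z$ is irreducible and spans $\PP(V_z)$. So all $s$ components of its general point are nonzero, and such a point has trivial stabilizer in $T_0$. Hence $\dim T\leqslant m$. It remains to show that $h$ is toric if $\dim T=m$.

\emph{Step 3: the case $\dim T=m$.} Now $T$ has a dense free orbit in $Y_z$ for all $z\in\Sigma$. Lift $T$ to $(\CC^*)^s$ by making the first coordinate equal to $1$, and let $\cV=\bigoplus_w\cV^w$ be the decomposition into nonzero $T$-weight sheaves. The ratio of two elements of $V_z$ of the same weight is a $T$-invariant rational function on $Y_z$, hence a constant. So each $\cV^w$ has rank one. After replacing $Z$ by a smooth modification and dividing by torsion, each $\cV^w$ is a line bundle.

Since $T$ acts faithfully, the differences of the weights generate its character lattice. Choose integers $a_{iw}$ with $\sum_wa_{iw}=0$ such that the characters $\sum_wa_{iw}w$, for $i=1,\dots,m$, form a basis of this lattice. The monomials $\prod_wx_w^{a_{iw}}$ in the homogeneous coordinates define a meromorphic map over $Z$
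$$X'\dashrightarrow P(L_1,\dots,L_m),\qquad L_i=\bigotimes_w(\cV^w)^{\otimes(-a_{iw})}.$$
For general $z\in\Sigma$ it maps the dense orbit in $Y_z$ isomorphically onto $(\CC^*)^m$. As $\Sigma$ is thick, the map is bimeromorphic.
\end{proof}

\begin{theorem}\label{fiber}
For each $d$ there is a constant $c(d)$ with the following property. Let $f\colon X\dashrightarrow B$ be a fibration in class $\cC$ with rationally connected general fiber of dimension $d$. Then $|G|\leqslant c(d)\,e(G)^d$ for every finite $G\subset\Bim(X/B)$. If $f$ is not toric, then $|G|\leqslant c(d)\,e(G)^{d-1}$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=0$, then $G$ is trivial and $f$ is toric. Let $d>0$. The group $G$ acts faithfully on a general fiber, so by Theorem \ref{bab}(2) we may assume that it is abelian. Apply Lemma \ref{step}. The general fiber of $Z\dashrightarrow B$ is an image of a fiber of $f$, so it is rationally connected, of dimension $d-m$. Multiplying the bound for $G_1$ by the inductive bound for $G/G_1\subset\Bim(Z/B)$ gives the first assertion. If $f$ is not toric, then by Lemma \ref{pic} one of the two fibrations is not toric, and the corresponding exponent drops by one.
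\end{proof}

\subsection{The general case}
The bounds obtained so far leave one case undecided, that of a toric fibration over a torus.

\begin{proposition}\label{homog}
Let $X=P(L_1,\dots,L_d)$, where the $L_i$ are line bundles on a compact complex torus $A$. Suppose that $X$ is not bimeromorphic to a compactified semi-torus. Then there is a constant $C$ such that every finite subgroup $G$ of the image of $\Bim(X)\to\Aut(A)$ satisfies $|G|\leqslant C\,e(G)^{2\dim A-2}$.
\end{proposition}

\begin{proof}
Let $\rho\colon A\to A_1=A/K$ be the algebraic reduction. Here $K$ is a subtorus, $A_1$ is an abelian variety, and all divisors on $A$ come from $A_1$ (see \cite[Chapter 2]{BL99}). Thus $\oPic(A)=\Pic(A)/\rho^*\Pic(A_1)$.

The group $G$ preserves the kernel of $\oPic(A)\to\oPic(X)$. By Lemma \ref{pic} this kernel is generated by the $L_i$. By Lemma \ref{groups}(1) we may assume that $G$ acts trivially on it and consists of translations. Consider the holomorphic homomorphisms
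$$\varphi_i\colon A\to\Pic^0(A),\qquad t\mapsto t^*L_i\otimes L_i^{-1}.$$
They map $G$ into $\Pic^0(A)\cap\rho^*\Pic(A_1)=\rho^*\Pic^0(A_1)$. So $G$ lies in the closed complex subgroup $H=\bigcap_i\varphi_i^{-1}(\rho^*\Pic^0(A_1))$. By Lemma \ref{groups}(2), it suffices to show that $H\neq A$.

Suppose that $H=A$. Write $A=V/\Lambda$ and view $c_1(L_i)$ as an alternating form $E_i$ on $V$. For $t\in V$ the bundle $\varphi_i(t)$ is given by the unitary character $\exp(2\pi\sqrt{-1}\,E_i(t,\cdot))$ of $\Lambda$, and it is trivial on $K$. Hence $E_i(t,\lambda)\in\ZZ$ for all $t\in V$ and $\lambda\in\pi_1(K)$. This forces $E_i(V,\pi_1(K))=0$. So $E_i$ descends to an integral $(1,1)$-class on $A_1$, which is the class of a divisor $D_i$. Then $L_i(-\rho^*D_i)\in\Pic^0(A)$ for all $i$, and $X$ is bimeromorphic to a compactified semi-torus. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
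Let $f\colon X\dashrightarrow B$ be the MRC fibration, and put $b=\dim B$ and $d=n-b$. Recall that $\alpha=\alpha(B)\leqslant b$. For a finite group $G\subset\Bim(X)$ we have an exact sequence
$$1\to G'\to G\to G''\to1,\qquad G'\subset\Bim(X/B),\quad G''\subset\Bim(B).$$
The exponents of $G'$ and $G''$ divide $e(G)$. By Theorems \ref{fiber} and \ref{base} we have $|G|\leqslant C\,e(G)^{d+2\alpha}$. Since $d+2\alpha\leqslant n+\alpha$, this proves (1).

If $f$ is not toric, Theorem \ref{fiber} lowers the exponent by one. If $B$ is not bimeromorphic to a torus, Theorem \ref{base} gives the exponent $d+2\min(\alpha,b-1)\leqslant n+\alpha-1$. In the remaining case $X$ is bimeromorphic to $P(L_1,\dots,L_d)$ over a torus of dimension $b=\alpha$. Under the hypothesis of (2), Proposition \ref{homog} then gives the exponent $n+\alpha-2$. This proves (2).

For complex projective varieties the exceptions have the stated form by Example \ref{semi}. Now let the ground field be any algebraically closed field of characteristic zero, and suppose that a sequence of finite groups violates one of the bounds. The variety and these groups are defined over a countable algebraically closed subfield, which embeds in $\CC$. The Albanese dimension is unchanged by extensions of algebraically closed fields, and so is the property of being birational to $\PP^{n-\alpha}\times\Alb(X)$. This contradicts the complex case.
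\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $(\ZZ/N\ZZ)^r$ has order $N^r$ and exponent dividing $N$. So the bound and its equality case follow from Theorem \ref{main} and Example \ref{semi}. Suppose that $r(X)\geqslant2n-1$. Then $\alpha\geqslant n-1$. If $\alpha=n$, then $X$ is not uniruled, and by Theorem \ref{base} it is bimeromorphic to a torus, so $r(X)=2n$. If $\alpha=n-1$, we are in the equality case with $d=1$.
\end{proof}

\begin{example}\label{sharp}
A bielliptic surface has $n+\alpha=3$ and carries a faithful action of an elliptic curve. Its product with any compactified semi-torus is not bimeromorphic to a compactified semi-torus, as one sees from the base of the MRC fibration. This product has $r=n+\alpha-1$, so the exponent in Theorem \ref{main}(2) is optimal.

A diagonal Hopf surface has $n+\alpha=2$ and carries a faithful action of $(\CC^*)^2/\ZZ\supset(S^1)^3$. So Theorem \ref{main} fails outside class $\cC$.
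\end{example}

\subsection{Non-K\"ahler spaces}
We say that a compact complex space $X$ has \emph{property $(*)$} if either $r(X)<2\dim X$, or $X$ is bimeromorphic to a torus. In the latter case $r(X)=2\dim X$. By Corollary \ref{cor}, all spaces in class $\cC$ have property $(*)$. For a torus $T$ we write $T[M]$ for its $M$-torsion subgroup.

\begin{theorem}\label{ext}
Let $f\colon X\to B$ be a $\Bim(X)$-equivariant fibration of compact complex manifolds. If $B$ and a very general fiber of $f$ have property $(*)$, then so does $X$.
\end{theorem}

\begin{proof}
Put $n=\dim X$, $b=\dim B$ and $d=n-b$. We may assume that $b,d>0$. Let $G_i\simeq(\ZZ/N_i\ZZ)^{2n}$ be subgroups of $\Bim(X)$ with $N_i\to\infty$. We must show that $X$ is bimeromorphic to a torus.

\emph{Step 1: the base and the fiber.} Let $G_i'$ and $G_i''$ be the kernel and the image of $G_i\to\Bim(B)$. All the groups $G_i'$ act faithfully on a very general fiber $F_0$, which is smooth and has property $(*)$. Let $m_{i,1}\mid\dots\mid m_{i,2n}$ be the numbers given by Lemma \ref{groups}(4). Passing to a subsequence, we may assume that for each $j$, each of the sequences $m_{i,j}$ and $N_i/m_{i,j}$ is bounded or tends to infinity.

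For each $j$ at least one of the two tends to infinity. The first does so for at most $r(F_0)\leqslant2d$ values of $j$, and the second for at most $r(B)\leqslant2b$ values. Hence $r(F_0)=2d$ and $r(B)=2b$, and for each $j$ exactly one of the two sequences is bounded. Therefore $F_0$ and $B$ are bimeromorphic to tori, and
\begin{equation}\label{full}
G_i'\supset(\ZZ/M_i\ZZ)^{2d},\qquad G_i''\supset(\ZZ/M_i\ZZ)^{2b},\qquad N_i/M_i\text{ is bounded},
\end{equation}
for suitable integers $M_i$. By Lemma \ref{groups}(3), whenever we are given subgroups of bounded index in the $G_i$, we may replace the $G_i$ by smaller groups of the same form lying in them. Repeating the argument then restores \eqref{full}.

We may thus assume that $B$ is a torus and that $G_i''$ consists of translations. Then $G_i''\supset B[M_i]$, so the union of the $G_i''$ is dense in $B$.

\emph{Step 2: a smooth family of tori.} Since $F_0$ is in class $\cC$, its Fr\"olicher spectral sequence degenerates at $E_1$. By semicontinuity the same holds for the nearby fibers, and their Hodge numbers are constant. So over a small ball $U$ around $f(F_0)$, the sheaf $f_*\Omega^1_{X/B}$ is free of rank $d$, commutes with base change, and consists of fiberwise closed forms. Their periods form a lattice on $F_0$, hence on the nearby fibers. Integrating from a local section gives a holomorphic map $f^{-1}(U)\to T_U$ to a smooth family of tori over $U$. It has degree one on $F_0$, hence on every fiber, so it is bimeromorphic.

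The translates of $U$ by elements of the groups $G_i''$ cover $B$. Hence $X$ is bimeromorphic to a smooth family of tori over a neighborhood of every point of $B$. A meromorphic map over the base from a manifold to such a family is holomorphic, because a point of indeterminacy would produce a rational curve in a fiber. So the local families glue to a smooth family of tori over $B$. Its total space is bimeromorphic to $X$, and the $G_i$ act on it biholomorphically. We replace $X$ by this total space.

\emph{Step 3: a principal bundle.} Let $\mathbb L$ be the local system formed by the first integral homology groups of the fibers, and let $F$ be a very general fiber. By Lemma \ref{groups}(1), we may assume that $G_i'$ acts trivially on $H_1(F,\ZZ)$, and hence on $\mathbb L$. Then $G_i'$ acts by translations on every fiber, and by \eqref{full} it contains $F[M_i]$. So every point of $F[M_i]$ extends to a global section of $M_i^{-1}\mathbb L/\mathbb L$. The monodromy of $\mathbb L$ is thus trivial modulo every $M_i$, and so it is trivial.

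We may now assume that the whole group $G_i$ acts trivially on $H^0(B,\mathbb L)=H_1(F,\ZZ)$. The period map from $B$ to the Grassmannian of $d$-planes in $H^1(F,\CC)$ is then invariant under all the $G_i''$. By density it is constant. Therefore $X\to B$ is a holomorphic principal $F$-bundle, and $G_i$ commutes with the action of $F$. The elements of $G_i'$ are given by maps $B\to F$ of order dividing $N_i$. Such maps are constant, so $G_i'\subset F[N_i]$.

\emph{Step 4: the Chern class.} Let $\Lambda_B$ and $\Lambda_F$ be the lattices of $B$ and $F$. The Chern class of the bundle is an element $c\in H^2(B,\Lambda_F)=\operatorname{Hom}(\bigwedge^2\Lambda_B,\Lambda_F)$. The quotient $X/G_i\to B/G_i''$ is a principal $F/G_i'$-bundle whose pullback to $B$ is $X/G_i'$. The lattice of $B/G_i''$ contains $M_i^{-1}\Lambda_B$, and that of $F/G_i'$ is contained in $N_i^{-1}\Lambda_F$. By naturality of Chern classes, $N_iM_i^{-2}c$ is integral. Since $N_iM_i^{-2}\to0$ by \eqref{full}, we get $c=0$.

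The exact sequence
$$H^1(B,\cO_B)\otimes\operatorname{Lie}F\to H^1(B,\cO_B(F))\to H^2(B,\Lambda_F)$$
and the surjectivity of $H^1(B,\CC)\to H^1(B,\cO_B)$ now show that the bundle is defined by a homomorphism $\Lambda_B\to F$. Hence $X=(\CC^b\times F)/\Lambda_B$ is a torus.
\end{proof}

For surfaces we use a theorem of W.~Browder \cite{Bro83}: if a finite group $G$ acts freely and cellularly on a connected finite complex $Y$, then $|G|$ divides the product of the exponents of the groups $H^{j+1}(G,H_j(Y,\ZZ))$ for $j\geqslant1$.

\begin{lemma}\label{surf}
Every compact complex surface $X$ has property $(*)$.
\end{lemma}

\begin{proof}
The algebraic reduction is a $\Bim(X)$-equivariant fibration with projective base \cite[\S3]{Ue75}. By Theorem \ref{ext} and Corollary \ref{cor}, we may assume that $X$ is a minimal non-K\"ahler surface of algebraic dimension zero. Then $b_1(X)=1$ and $X$ contains finitely many curves \cite[Chapters IV and VI]{BHPV}. Also $\Bim(X)=\Aut(X)$ by \cite[Proposition 3.5]{PS21}. Let $G\simeq(\ZZ/N\ZZ)^4$ act faithfully on $X$. We show that $|G|\leqslant CN^3$, which bounds $N$. By Lemma \ref{groups} we may assume that $G$ acts trivially on $H_*(X,\ZZ)$.

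Suppose that $X$ contains an irreducible curve. A subgroup of $G$ of bounded index preserves it. The kernel of the action on the curve acts faithfully on the normal line at a smooth point, so it has order at most $N$. The image has order at most $CN^2$ by Theorem \ref{main}. This gives the bound.

Suppose that $X$ contains no curves. By the Lefschetz formula, each $g\neq1$ in $G$ has exactly $\chi_{\mathrm{top}}(X)=b_2(X)$ fixed points, and $G$ permutes them. If $b_2(X)>0$, a subgroup of index at most $b_2(X)$ fixes a point. It embeds in $\mathrm{GL}_2(\CC)$, so it has order at most $N^2$. If $b_2(X)=0$, the action is free and $H_2(X,\ZZ)$ is finite. The cohomology of $G$ in positive degrees with trivial coefficients is killed by $N$. So Browder's theorem gives $|G|\leqslant N^3\,|H_2(X,\ZZ)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonkahler}]
Apply Theorem \ref{ext} to a smooth holomorphic model of the algebraic reduction of $X$. The base is projective, so it has property $(*)$. A very general fiber is in class $\cC$ or is a surface, so it has property $(*)$ by Corollary \ref{cor} or Lemma \ref{surf}.
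\end{proof}

\begin{remark}\label{open}
Suppose that some compact complex space fails property $(*)$, and take one of least dimension. By Theorem \ref{ext} it has algebraic dimension zero. By Corollary \ref{cor} and Lemma \ref{surf} it lies outside class $\cC$ and has dimension at least three. We do not know whether such a space exists.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BM97]{BM97} E.~Bierstone, P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

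\bibitem[BL99]{BL99} C.~Birkenhake, H.~Lange, \emph{Complex tori}, Birkh\"auser, 1999.

\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem[Bro83]{Bro83} W.~Browder, \emph{Cohomology and group actions}, Invent. Math. 71 (1983).

\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory: an appendix}, Ann. Inst. Fourier 54 (2004).

\bibitem[CH24]{CH24} B.~Claudon, A.~H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, preprint, 2024.

\bibitem[Fuj78]{Fuj78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).

\bibitem[Fuj82]{Fuj82} A.~Fujiki, \emph{On the Douady space of a compact complex space in the category $\cC$}, Nagoya Math. J. 85 (1982).

\bibitem[Gol22]{Gol22} A.~Golota, \emph{Finite abelian subgroups in the groups of birational and bimeromorphic selfmaps}, arXiv:2205.00607.

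\bibitem[Gol23]{Gol23} A.~Golota, \emph{Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds}, Sb. Math. 214 (2023).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HX26]{HX26} C.~Hacon, L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[KZ]{KZ} J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, preprint, 2024.

\bibitem[Lie78]{Lie78} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978.

\bibitem[Log26]{Log26} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem[Mor20]{Mor20} J.~Moraga, \emph{Kawamata log terminal singularities of full rank}, preprint, 2020.

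\bibitem[Mor24]{Mor24} J.~Moraga, \emph{Birational complexity and conic fibrations}, arXiv:2403.17251.

\bibitem[Mun21]{Mun21} I.~Mundet i Riera, \emph{Discrete degree of symmetry of manifolds}, arXiv:2112.05599.

\bibitem[Ou25]{Ou25} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[PS14]{PS14} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. 150 (2014).

\bibitem[PS16]{PS16} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016).

\bibitem[PS21]{PS21} Yu.~Prokhorov, C.~Shramov, \emph{Automorphism groups of compact complex surfaces}, Int. Math. Res. Not. (2021).

\bibitem[Ue75]{Ue75} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Var89]{Var89} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989).

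\bibitem[Xu18]{Xu18} J.~Xu, \emph{Finite $p$-groups of birational automorphisms and characterizations of rational varieties}, arXiv:1809.09506.

\end{thebibliography}

\end{document}
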